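\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Wiebe's Lefschetz Criterion]{A Proof of Wiebe's Lefschetz Criterion by Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiebe showed that the graded Betti numbers of a componentwise linear ideal of finite colength decide the weak Lefschetz property. We derive his theorem, over any infinite field, from one identity of Hilbert series and a dimension count. We also give a short proof of his criterion for Gotzmann ideals.
\end{abstract}

\maketitle

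\section{Introduction}

Since Stanley's work on the face numbers of simplicial polytopes \cite{S}, there has been interest in deciding the weak Lefschetz property from numerical data. Wiebe \cite[Theorem 3.1]{Wi} did this for Artinian algebras defined by componentwise linear ideals. The property holds exactly when all rows of the Betti diagram below the first row of full length are multiples of a row of Pascal's triangle.

Wiebe's proof passes to the generic initial ideal. It relies on the theorems that this ideal is stable, has the same Betti numbers and detects the Lefschetz property, and then on the Eliahou--Kervaire formula. Harima and Watanabe \cite[Theorem 11 and Proposition 18]{HW} found a second proof, which covers a larger class of ideals. It combines the $\mm$-fullness of componentwise linear ideals \cite{CDR}, the structure of the generators of an $\mm$-full ideal, Watanabe's formula for the Betti numbers of its hyperplane section \cite{Wa}, and the fact that a general hyperplane section of a componentwise linear ideal is again componentwise linear.

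The proof in this paper needs neither initial ideals nor resolutions of hyperplane sections. We read each row of the Betti diagram as a polynomial of degree at most $n-1$, where $n$ is the number of variables, and express it by Hilbert series. The weak Lefschetz property makes the lower rows divisible by $(1-t)^{n-1}$, and this produces the binomial coefficients. The converse follows from a dimension count and a comparison of leading terms. Apart from textbook facts, we use only the two short lemmas proved in Section 2.

Section 3 contains the proof. Section 4 treats Wiebe's companion criterion for Gotzmann ideals \cite[Theorem 4.2]{Wi}, which we obtain from the classical bounds of Macaulay and Green without any use of Betti numbers.

\section{Preparations}

Throughout, $K$ is an infinite field of arbitrary characteristic, $S=K[x_1,\ldots,x_n]$ is standard graded, and $\mm=(x_1,\ldots,x_n)$. All ideals are graded and proper. We write $H(M,j)=\dim_K M_j$ and $H_M(t)=\sum_j H(M,j)t^j$.

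An Artinian algebra $A=S/I$ has the \emph{weak Lefschetz property} if, for some $l\in S_1$, each of the maps $A_{j-1}\to A_j$, $f\mapsto lf$, is injective or surjective. We then call $l$ a \emph{weak Lefschetz element}. The cokernel of this map is $(S/(I,l))_j$, so once one map is surjective, all later ones are.

Let $I_{\ang j}$ and $I_{\le j}$ be the ideals generated by the forms in $I$ of degree $j$ and of degree at most $j$, respectively. The ideal $I$ is \emph{componentwise linear} if $\beta_{i,i+k}(I_{\ang j})=0$ for all $i$, $j$ and all $k\neq j$.

We recall four standard facts about an ideal $J\subset S$ (see \cite[Sections 1.6 and 4.1]{BH} for background). The first two come from computing $\Tor$ with the Koszul complex.

\begin{enumerate}
\item[(F1)] The number $\beta_{i,i+k}(J)$ depends only on the subspaces $J_{k-1}$ and $J_k$ of $S$, since it is the dimension of the homology of
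\[
\textstyle\bigwedge^{i+1}S_1\otimes J_{k-1}\longrightarrow
\bigwedge^{i}S_1\otimes J_{k}\longrightarrow
\bigwedge^{i-1}S_1\otimes S_{k+1}.
\]
\item[(F2)] We have $\beta_{n-1,n-1+k}(J)=\dim_K\Soc(S/J)_{k-1}$, and $\beta_{i,i+k}(J)=0$ for $i\ge n$.
\item[(F3)] We have $(1-t)^nH_{S/J}(t)=1-\sum_{i,k}(-1)^i\beta_{i,i+k}(J)\,t^{i+k}$.
\item[(F4)] If $S/(J,l)$ is Artinian for some $l\in S_1$, then $(1-t)H_{S/J}(t)$ is a polynomial. Indeed, $H(S/J,j)$ is eventually nonincreasing, hence eventually constant.
\end{enumerate}

The first lemma goes back to Herzog and Hibi \cite[Section 1]{HH}.

\begin{Lemma}\label{rows}
If $I$ is componentwise linear and $j\ge0$, then $\beta_{i,i+k}(I_{\le j})$ equals $\beta_{i,i+k}(I)$ for $k\le j$ and is zero for $k>j$.
\end{Lemma}

\begin{proof}
The ideal $I_{\le j}$ agrees with $I$ in degrees $\le j$ and with $I_{\ang j}$ in degrees $\ge j$. Apply (F1).
\end{proof}

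The second lemma is a form of the $\mm$-fullness established by Conca, De Negri and Rossi \cite[Section 2]{CDR}. We choose the linear form as they do.

\begin{Lemma}\label{form}
If $I$ is componentwise linear, there is an $l\in S_1$ such that, for every $j>0$, multiplication by $l$ from degree $j-1$ to degree $j$
\begin{enumerate}
\item[(i)] is injective on $S/I_{\le j-1}$, and
\item[(ii)] has a kernel of dimension $\beta_{n-1,n-1+j}(I)$ on $S/I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are only finitely many distinct rings $S/I_{\le j}$. As $K$ is infinite, some $l\in S_1$ avoids all of their associated primes other than $\mm$.

Fix $j\ge0$ and put $B=S/I_{\le j}$ and $N=(0:_Bl)$. An associated prime of $N$ is associated to $B$ and contains $l$, so it is $\mm$. Thus $N$ has finite length, and if $N\ne0$, its highest nonzero component lies in $\Soc(B)$. By (F2) and Lemma \ref{rows}, $\Soc(B)$ vanishes in degrees $\ge j$. Hence $N_j=0$, which is (i) for $j+1$.

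Since $S_1N_{j-1}\subseteq N_j=0$, we also get $N_{j-1}=\Soc(B)_{j-1}$. This space has dimension $\beta_{n-1,n-1+j}(I)$, again by (F2) and Lemma \ref{rows}. As $B$ and $S/I$ agree in degrees $\le j$, this proves (ii).
\end{proof}

\section{Componentwise Linear Ideals}

If $I$ is $\mm$-primary, then $\Soc(S/I)\neq0$. By (F2), the number $d$ in the following theorem therefore exists and is positive.

\begin{Theorem}[Wiebe]\label{main}
Suppose that $I\subset S$ is componentwise linear and $\mm$-primary, and put $d=\min\{\,j\mid\beta_{n-1,n-1+j}(I)>0\,\}$. Then these statements are equivalent:
\begin{enumerate}
\item[(a)] The weak Lefschetz property holds for $S/I$.
\item[(b)] $\beta_{n-1,n-1+j}(I)=\beta_{0,j}(I)$ whenever $j>d$.
\item[(c)] $\beta_{i,i+j}(I)=\binom{n-1}{i}\beta_{0,j}(I)$ whenever $j>d$ and $i\ge0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put
\[
r_j=\sum_{i=0}^{n-1}(-1)^i\beta_{i,i+j}(I)\,t^i
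\qquad\text{and}\qquad
p_j=(1-t)H_{S/I_{\le j}}(t).
\]
By (F3) and Lemma \ref{rows},
\[
(1-t)^{n-1}p_j=1-t\,r_1-t^2r_2-\cdots-t^jr_j. \tag{$*$}
\]

(a) $\Rightarrow$ (c): A weak Lefschetz element $l$ annihilates $\Soc(S/I)_{d-1}\neq0$, so it maps $(S/I)_{d-1}$ onto $(S/I)_d$. Thus $\mm^d\subseteq(I_{\le d},l)$, and by (F4), $p_j$ is a polynomial for every $j\ge d$. For $j>d$, equation $(*)$ gives
\[
t^jr_j=(1-t)^{n-1}(p_{j-1}-p_j).
\]
So $(1-t)^{n-1}$ divides $r_j$. Since $\deg r_j\le n-1$, we get $r_j=\beta_{0,j}(I)(1-t)^{n-1}$, which is (c).

(c) $\Rightarrow$ (b): Take $i=n-1$.

(b) $\Rightarrow$ (a): Let $l$ be as in Lemma \ref{form} and write $h_j=H(S/I,j)$. In degrees $j-1$ and $j$, the ring $S/I_{\le j-1}$ has dimensions $h_{j-1}$ and $h_j+\beta_{0,j}(I)$. The two parts of the lemma therefore give
\begin{align}
H(S/(I_{\le j-1},l),j)&=h_j-h_{j-1}+\beta_{0,j}(I),\label{one}\\
H(S/(I,l),j)&=h_j-h_{j-1}+\beta_{n-1,n-1+j}(I).\label{two}
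\end{align}
By (b), these numbers agree for $j>d$, so $I_j\subseteq(I_{\le j-1},l)$ for $j>d$. By induction on $j$ we obtain $I\subseteq(I_{\le d},l)$. Hence $p_d$ is a polynomial, by (F4).

For $j=d$, the right side of $(*)$ has leading term $(-1)^n\beta_{n-1,n-1+d}(I)\,t^{n-1+d}$. So $p_d$ has leading term $-\beta_{n-1,n-1+d}(I)\,t^d$. By definition, the coefficient of $t^d$ in $p_d$ is $h_d-h_{d-1}$. Now \eqref{two} shows that $H(S/(I,l),d)=0$. Thus $l\colon(S/I)_{j-1}\to(S/I)_j$ is surjective for $j\ge d$. For $j<d$ it is injective, by Lemma \ref{form}(ii) and the definition of $d$.
\end{proof}

The proof also yields two tests that involve $I$ only up to degree $d$. When $d$ is the initial degree of $I$, the first is implicit in \cite[Section 2]{CDR}.

\begin{Corollary}
The statements of Theorem \ref{main} are equivalent to each of the following:
\begin{enumerate}
\item[(d)] The Krull dimension of $S/I_{\le d}$ is at most one.
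\item[(e)] $H(S/I,d-1)-H(S/I,d)=\beta_{n-1,n-1+d}(I)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (d) says that $p_d$ is a polynomial, and we deduced this from (a). The last paragraph of the proof above shows (d) $\Rightarrow$ (e) $\Rightarrow$ (a).
\end{proof}

\begin{Example}
Take $I=(x^2,xy,y^3,y^2z,xz^3,yz^3,z^4)\subset K[x,y,z]$, a componentwise linear ideal with $d=3$ from \cite[Example 3.4]{Wi}. The radical of $I_{\le3}$ is $(x,y)$, so (d) holds. Here $p_3=1+2t+t^2-t^3$ and $p_4=p_3-3t^4$. Hence $r_4=3(1-t)^2$, and the last row of the Betti diagram is $3,6,3$.
\end{Example}

\section{Gotzmann Ideals}

Let $j>0$. Each integer $a\ge0$ has a unique expansion $a=\sum_{i=q}^j\binom{k_i}{i}$ with $k_j>\cdots>k_q\ge q\ge1$, the sum being empty for $a=0$. Put
\[
a^{\ang j}=\sum_{i=q}^j\binom{k_i+1}{i+1},\qquad
a_{\ang j}=\sum_{i=q}^j\binom{k_i-1}{i},\qquad
a^{[j]}=\sum_{i=q}^j\binom{k_i-1}{i-1}.
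\]
The nonzero terms of the middle sum form the expansion of $a_{\ang j}$. Pascal's rule therefore gives
\begin{equation}\label{pascal}
a-a_{\ang j}=a^{[j]}\qquad\text{and}\qquad a^{\ang j}-a=(a_{\ang j})^{\ang j}.
\end{equation}
In particular, $a^{[j]}=a$ holds exactly when $k_i=i$ for all $i$, that is, when $a\le j$. The function $a\mapsto a^{\ang j}$ is strictly increasing, because integers are ordered as their sequences $(k_j,k_{j-1},\ldots)$ are ordered lexicographically.

We need two classical bounds; see \cite{G} or \cite[Section 4.2]{BH}.

\begin{Theorem}\label{bounds}
Let $B$ be a graded quotient of $S$ and let $j>0$.
\begin{enumerate}
\item[(i)] {\rm(Macaulay)} $H(B,j+1)\le H(B,j)^{\ang j}$.
\item[(ii)] {\rm(Green)} $H(B/lB,j)\le H(B,j)_{\ang j}$ for all $l$ in a nonempty Zariski-open subset of $S_1$.
\end{enumerate}
\end{Theorem}

An ideal $I$ is a \emph{Gotzmann ideal} if $H(S/I_{\le j},j+1)=H(S/I,j)^{\ang j}$ for all $j>0$. This agrees with the definition in \cite{Wi}, since lexsegments attain Macaulay's bound \cite[Section 4.2]{BH}.

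Migliore and Zanello \cite{MZ} derived the implication (b) $\Rightarrow$ (a) of the next theorem from Green's bound, and quoted \cite{Wi} for the converse. Adding Macaulay's bound gives both directions at once.

\begin{Theorem}[Wiebe]
Suppose that $I\subset S$ is Gotzmann and $\mm$-primary. Put $h_j=H(S/I,j)$ and $s=\min\{\,j\ge0\mid h_j\le j\,\}$. Then these statements are equivalent:
\begin{enumerate}
\item[(a)] The weak Lefschetz property holds for $S/I$.
\item[(b)] $h_j^{[j]}=h_{j-1}$ whenever $0<j<s$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{rank} below, there is an $l\in S_1$ such that $l\colon(S/I)_{j-1}\to(S/I)_j$ has rank $h_j^{[j]}$ for all $j>0$, and no linear form has larger rank in any degree. So (a) holds if and only if $l$ is a weak Lefschetz element. The map is surjective exactly when $h_j\le j$. Hence it is surjective for $j=s$, thus for all $j\ge s$, and for no $j$ with $0<j<s$. Therefore (a) amounts to injectivity for $0<j<s$, which is (b).
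\end{proof}

It remains to see that maximal growth forces equality in Green's bound. This is known (compare \cite{G} and the proof of \cite[Theorem 3.5]{AMS}), and we include the argument.

\begin{Lemma}\label{rank}
Let $I$ be an $\mm$-primary Gotzmann ideal. For every $l\in S_1$ and $j>0$, the map $l\colon(S/I)_{j-1}\to(S/I)_j$ has rank at most $H(S/I,j)^{[j]}$. For some $l$, equality holds for all $j>0$.
\end{Lemma}

\begin{proof}
Put $B=S/I_{\le j}$, $h=H(B,j)=H(S/I,j)$ and $c=H(B/lB,j)$. The rank in question is $h-c$. By Theorem \ref{bounds}(i), the Gotzmann condition and \eqref{pascal},
\[
c^{\ang j}\ge H(B/lB,j+1)\ge H(B,j+1)-h=h^{\ang j}-h=(h_{\ang j})^{\ang j}.
\]
Hence $c\ge h_{\ang j}$, that is, $h-c\le h^{[j]}$. By Theorem \ref{bounds}(ii), equality holds for $l$ in a nonempty open subset of $S_1$. Choose $l$ in the intersection of these sets over the finitely many $j>0$ with $(S/I)_j\ne0$.
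\end{proof}

\end{document}
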